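\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\foR}{\mathfrak{R}}
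\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Dpc}{\mathrm{D}_{\mathrm{coh}}^{-}}
\newcommand{\Db}{\mathrm{D}_{\mathrm{coh}}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathrm{D}^{\mathrm{perf}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\title{A Direct Proof of the Quot Formula for Derived Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Jiang's semiorthogonal decomposition for derived Grassmannians, over any prestack over $\QQ$ and with the original Fourier--Mukai kernels.

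Locally, Kapranov's collection splits into intervals of Young diagrams, one for each component. A Koszul complex shows that the embedding functors are triangular with respect to these intervals. A bound on weights shows that their left adjoints are triangular in the opposite direction. The argument uses no flag correspondences and no recursive decomposition, and it gives semiorthogonality with respect to a partial order.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the main theorem of Jiang's paper \cite{J23}, which describes the derived category of the Grassmannian $\Grass(\sE;d)$ of a two-term complex $\sE$:

\begin{theoremstar}[Theorem \ref{thm:SOD}]
Let $X$ be a prestack over $\QQ$, and let $\sE$ be a perfect complex on $X$ of Tor-amplitude in $[0,1]$ and rank $r\ge 0$. Let $d\ge 1$ and $\D\in\{\Dqc,\Dpc,\Db,\Dperf\}$. For $0\le i\le\min\{r,d\}$ and $\lambda$ a partition with at most $r-i$ rows and $i$ columns, the functors
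\[
\Phi^{(i,\lambda)}\colon \D(\Grass(\sE^\vee[1];d-i))\to\D(\Grass(\sE;d))
\]
of Notation \ref{not:Phi} are fully faithful, and their images form a semiorthogonal decomposition. There are no nonzero maps from $\im\Phi^{(i,\lambda)}$ to $\im\Phi^{(i',\lambda')}$ unless
\begin{equation}\label{eq:intro}
i-\lambda_j\le i'-\lambda'_j\quad\text{for all } j\ge 1.
\end{equation}
\end{theoremstar}

The semiorthogonal order in \cite{J23} is one total order refining the partial order \eqref{eq:intro}. The statement above is therefore slightly stronger than the original one.

The decomposition, known as the Quot formula, was conjectured in \cite{J21}. We know of three earlier proofs.
\begin{itemize}[leftmargin=*]
\item Toda \cite{Tod} treats $\Db$ over a smooth quasi-projective complex base, by Koszul duality and categorified Hall products. His argument does not identify the kernels.
\item Jiang \cite{J23} factors each $\Phi^{(i,\lambda)}$ into a flip functor and $r-i$ flag functors, using derived flag schemes and a derived Borel--Weil theorem. He computes the flag functors by Lascoux-type resolutions and then decomposes a family of auxiliary subcategories recursively.
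\item Jiang and Zong \cite{JZ} compare composites of flag functors on a common derived blow-up and obtain categorical Clifford relations. These give a decomposition, whose components are then identified and compared with those of \cite{J23}.
\end{itemize}
Our proof treats $\Phi^{(i,\lambda)}$ in one step, directly from its kernel. Apart from the formal properties of pullback and pushforward, its inputs are Kapranov's theorem for an ordinary Grassmannian and standard formulae for Schur functors and Schur complexes. All are stated in \S\ref{sec:prelim}.

\begin{remark}[Characteristic zero]
Like \cite{J23}, we work over $\QQ$, and we use complete reducibility throughout. The method of \cite{JZ} applies over arbitrary bases. We make no claim in positive characteristic.
\end{remark}

\subsection{Outline of the Proof}
Locally $\sE$ is the cofiber of a map $\sO^m\to\sO^n$, and $\Dqc(\Grass(\sE;d))$ is generated by Kapranov's bundles $A_\alpha$. Here $\alpha$ is a Young diagram in a box of size $(n-d)\times d$, so its boundary is a lattice path with $n=r+m$ steps. Cut this path after $r$ steps. The first piece is an index $w=(i,\lambda)$. The second piece is a diagram $\mu$, which labels a Kapranov generator $F_\mu$ of the source of $\Phi^w$. We write $\alpha=w[\mu]$. The diagrams with a given $w$ form an interval $w_{\min}\subseteq\alpha\subseteq w_{\max}$, and we prove two statements.
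\begin{enumerate}[label=(\Alph*)]
\item $\Phi^w(F_\mu)$ is an iterated extension of one copy of $A_{w[\mu]}$ and of shifts of bundles $A_\alpha$ with $w_{\min}\subseteq\alpha\not\subseteq w_{\max}$.
\item The left adjoint of $\Phi^w$ sends $A_{w[\mu]}$ to $F_\mu$, and it kills $A_\alpha$ if $\alpha\not\subseteq w_{\max}$.
\end{enumerate}
Full faithfulness, semiorthogonality and generation follow formally. Statement (A) is read off from a Koszul complex. For (B), a bound on weights allows us to discard the locus where the fibers of the incidence correspondence jump. What remains is a computation on one ordinary Grassmannian.

\subsection{Other Related Works}
The functors, the local model and the reduction to the universal case are those of \cite{J23}. We reprove what we need about them. The idea of evaluating correspondences on Kapranov's bundles by Koszul complexes is also known; see \cite{BLV2} and \cite[Lemma 5.6]{J21}. For $i=r$, statements (A) and (B) are contained in \cite[Lemma 3.11]{J23}. Lemma \ref{lem:window} is a special case of the full faithfulness of window categories (\cite[Proposition 3.6]{DS}, \cite{HL}), and we include an elementary proof of it. The new point is to apply this lemma to the left adjoints, which gives (B) for all $(i,\lambda)$ at once, and to match the result with (A) through the intervals.

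\subsection{Notation and Convention}
\begin{itemize}[leftmargin=*]
\item (\emph{Categories}). Prestacks are functors from simplicial commutative $\QQ$-algebras to spaces. All functors and fibers are derived, and pullbacks of bundles are often left implicit. As in \cite{J23}, the symbols $\Dqc$, $\Dpc$, $\Db$, $\Dperf$ denote the stable $\infty$-categories of quasi-coherent, almost perfect, locally truncated almost perfect, and perfect complexes.
\item (\emph{Decompositions}). We write $\shC=\langle\shC_1,\dots,\shC_N\rangle$ if $\Map(\shC_k,\shC_j)\simeq 0$ for $j<k$ and every object of $\shC$ has a finite filtration with graded pieces in the $\shC_j$.
\item (\emph{Partitions}). The set of partitions with at most $a$ rows and $d$ columns is $B_{a,d}$. Partitions are extended by zeros. We write $\alpha^t$ for the transpose, $|\alpha|$ for the size, $\subseteq$ for inclusion of diagrams, and $i^b$ for $b$ rows of length $i$.
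\end{itemize}

\section{Derived Grassmannians and Incidence Correspondences}\label{sec:prelim}

\subsection{Schur Functors and Kapranov's Theorem}

\subsubsection{Schur Functors}
We normalize Schur functors by $\dS^{(j)}=\Sym^j$. For vector bundles $M,N$ on a $\QQ$-scheme we have the following formulae (\cite[Chapter 2]{Wey}, \cite[\S\S I.5, I.9]{Mac}):
\begin{gather}
\dS^\beta N\otimes\dS^\gamma N\simeq\bigoplus_\alpha(\dS^\alpha N)^{\oplus c^\alpha_{\beta\gamma}},
\qquad
\dS^{\alpha/\beta}N\simeq\bigoplus_\gamma(\dS^\gamma N)^{\oplus c^\alpha_{\beta\gamma}},\label{eq:LR}\\
\dS^\alpha(M\oplus N)\simeq\bigoplus_{\gamma\subseteq\alpha}\dS^{\alpha/\gamma}M\otimes\dS^\gamma N,
\qquad
{\bigwedge}^{j}(M\otimes N)\simeq\bigoplus_{|\gamma|=j}\dS^{\gamma^t}M\otimes\dS^\gamma N,\label{eq:sum}\\
\dS^\kappa N\otimes(\det N)^{-i}\simeq\dS^{(i-\kappa_a,\dots,i-\kappa_1)}N^\vee
\qquad(a=\rank N,\ \kappa\in B_{a,i}).\label{eq:dual}
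\end{gather}
If $c^\alpha_{\beta\gamma}\ne0$, then $\beta,\gamma\subseteq\alpha$, $|\alpha|=|\beta|+|\gamma|$ and $\alpha_1\le\beta_1+\gamma_1$.

For a vector space $N$, the representation $\dS^{\alpha/\beta}N$ has a weight basis indexed by the semistandard tableaux of shape $\alpha/\beta$ with entries at most $\dim N$. Hence it is unchanged when the shape is translated, and it vanishes if some column is longer than $\dim N$. Moreover, the weights of $\dS^\gamma N$ have all their coordinates in $[0,\gamma_1]$.

The derived Schur functors of \cite{J22b} extend $\dS^\lambda$ to connective complexes and commute with pullback. For a map $M\to N$ of vector bundles, $\dS^\lambda(\cofib(M\to N))$ is functorially represented by the Schur complex (\cite{ABW}, \cite[Proposition 3.34]{J22b}). Over $\QQ$, its term in homological degree $j$ is
\begin{equation}\label{eq:Schur}
\bigoplus_{\nu\subseteq\lambda,\ |\nu|=j}\dS^{\nu^t}M\otimes\dS^{\lambda/\nu}N.
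\end{equation}

\subsubsection{Kapranov's Theorem}
\begin{theorem}[{Kapranov \cite{K88}; see also \cite{BLV}}]\label{thm:Kap}
Let $V$ be a vector space of dimension $a+d$ over a field $\kk$ of characteristic zero. Let $G$ be the Grassmannian of its $a$-dimensional subspaces, with tautological sequence $0\to R\to V\to Q\to 0$.
\begin{enumerate}
\item\label{K1} The bundles $\dS^\alpha R$, $\alpha\in B_{a,d}$, generate $\Dperf(G)$, and so do their duals.
\item\label{K2} For $\alpha,\beta\in B_{a,d}$, the complex $\RG(G,\dS^\alpha R\otimes\dS^{\beta^t}Q^\vee)$ is $\kk[-|\alpha|]$ if $\alpha=\beta$, and zero otherwise.
\item\label{K3} For $\alpha,\beta\in B_{a,d}$, the complex $\RHom(\dS^\beta R,\dS^\alpha R)$ is zero unless $\alpha\subseteq\beta$, and it is $\kk$ if $\alpha=\beta$.
\end{enumerate}
\end{theorem}

Assertion \eqref{K3} follows from \eqref{K2} by resolving $\dS^\beta R^\vee$ by the Schur complex of $Q^\vee\to V^\vee$.

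\subsection{Incidence Correspondences}
Fix a prestack $X$ over $\QQ$ and a perfect complex $\sE$ on $X$ of Tor-amplitude in $[0,1]$ and rank $r\ge0$. The derived Grassmannian $\Grass(\sE;d)$ sends $T\to X$ to the space of maps $\sE_T\to\sQ$ that are surjective on $\pi_0$, where $\sQ$ is a vector bundle of rank $d$ on $T$ (\cite{J22b}).

\begin{definition}[{\cite[Definition 2.7]{J23}}]\label{def:inc}
For $d,e\ge0$, put $Y_+=\Grass(\sE;d)$ and $Y_-=\Grass(\sE^\vee[1];e)$, with universal quotients $\sQ_+$ and $\sQ_-$. The \emph{incidence locus} $Z\to Y_+\times_XY_-$ is the derived zero locus of the composite $\sQ_-^\vee[1]\to\sE\to\sQ_+$. That is, it classifies null-homotopies of this composite. It has projections $r_\pm\colon Z\to Y_\pm$ and carries the \emph{universal complex}
\[
\sU=\cofib\big(\sQ_-^\vee[1]\to\fib(\sE\to\sQ_+)\big).
\]
\end{definition}

These constructions commute with base change in $X$. Zariski locally on any derived affine scheme over $X$, the complex $\sE$ is pulled back from the following example.

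\begin{notation}[The universal local situation]\label{not:local}
Let $W$ and $V$ be $\QQ$-vector spaces of dimensions $m$ and $n=m+r$. Let $X=\Hom(W,V)$, and let $\sE$ be the cofiber of the tautological map $\sigma\colon W\otimes\sO\to V\otimes\sO$. Put $a=n-d$ and $b=m-e$. Let $G_+$ and $G_-$ be the Grassmannians with tautological sequences
\[
0\to R\to V\to Q\to0,\qquad 0\to K\to W\to P\to0,
\]
where $R,Q,K,P$ have ranks $a,d,e,b$. They are empty if $a<0$, respectively $b<0$.
\end{notation}

\begin{lemma}\label{lem:model}
In the situation of Notation \ref{not:local}, we have
\[
Y_+=\Tot_{G_+}\Hom(W,R),\quad Y_-=\Tot_{G_-}\Hom(P,V),\quad Z=\Tot_{G_+\times G_-}\Hom(P,R),
\]
with $\sQ_+=Q$, $\sQ_-=K^\vee$ and $\sU=\cofib(P\to R)$. In particular, $Z$ is the zero locus of the regular section $K\to R$ of $\Hom(K,R)$ on $Y_+\times G_-$. It is also the zero locus of the regular section $P\to Q$ of $\Hom(P,Q)$ on $G_+\times Y_-$.
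\end{lemma}

\begin{proof}
We compare points with values in a derived affine scheme over $X$. A point of $Y_+$ is a quotient $V\to Q$ with a null-homotopy of $W\to Q$. Equivalently, it is a point of $G_+$ with a lift of $\sigma$ to $\Hom(W,R)$. Dually, a point of $Y_-$ is a subbundle $K\subseteq W$ with a null-homotopy of $K\to V$, that is, with a lift of $\sigma$ to $\Hom(P,V)$.

Given both, the composite $K[1]\to\sE\to Q$ is the loop in $\Map(K,Q)$ formed by the two induced null-homotopies of $K\to Q$. So a point of $Z$ is a point of $G_+\times G_-$ with a null-homotopy of the image of $\sigma$ in
\[
\Hom(W,Q)\times_{\Hom(K,Q)}\Hom(K,V)\simeq\Hom(W,V)/\Hom(P,R).
\]
This is the same as a lift of $\sigma$ to $\Hom(P,R)$. On $Z$ we have $\fib(\sE\to Q)=\cofib(W\to R)$, and the cofiber of the map from $K[1]$ to this complex is $\cofib(P\to R)$. The last two assertions hold because $\Hom(P,R)$ is the kernel of the bundle surjections $\Hom(W,R)\to\Hom(K,R)$ and $\Hom(P,V)\to\Hom(P,Q)$.
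\end{proof}

\begin{notation}[{\cite[Notation 2.14]{J23}}]\label{not:Phi}
Fix $d\ge1$, and let $\shP$ be the set of pairs $w=(i,\lambda)$ with $0\le i\le\min\{r,d\}$ and $\lambda\in B_{r-i,i}$. For $w\in\shP$, take $e=d-i$ in Definition \ref{def:inc} and put
\[
\Phi^w=r_{+*}\big(r_-^*(-)\otimes\dS^\lambda\sU\big)\otimes(\det\sQ_+)^{i}\colon\ \Dqc(Y_-)\to\Dqc(Y_+).
\]
\end{notation}

We recall the following form of Grothendieck duality (\cite[\S6.4.5]{SAG}, \cite[Theorem 3.7]{J22a}). If $f$ is a proper quasi-smooth relative derived scheme, then $f^*$ has a right adjoint $f_*$ and a left adjoint $f_!$. All three functors preserve colimits, commute with base change, and preserve $\Dpc$, $\Db$ and $\Dperf$. The projection formula holds, and $(f_!M)^\vee\simeq f_*(M^\vee)$ for perfect $M$.

By Lemma \ref{lem:model} and base change, $r_\pm$ are proper and quasi-smooth for every $X$, and $\dS^\lambda\sU$ is perfect by \eqref{eq:Schur}. Hence $\Phi^w$ has the left adjoint
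\begin{equation}\label{eq:adj}
\Phi^w_L=r_{-!}\big(r_+^*(-\otimes(\det\sQ_+)^{-i})\otimes(\dS^\lambda\sU)^\vee\big).
\end{equation}
Both functors preserve colimits and the three subcategories. They commute with base change in $X$, compatibly with the unit and counit.

\section{Semiorthogonal Decompositions of Derived Grassmannians}

We state the theorem and reduce it to the universal local situation in \S\ref{sec:SOD}. That case is proved in \S\ref{sec:local}.

\subsection{Semiorthogonal Decompositions}\label{sec:SOD}

\begin{notation}\label{not:order}
Define a partial order on $\shP$ by
\[
(i,\lambda)\preceq(i',\lambda')\iff i-\lambda_j\le i'-\lambda'_j\ \text{ for all }j\ge1.
\]
\end{notation}

The total order of \cite[Notation 3.1 and Example 3.3]{J23} compares the sequences $(i-\lambda_1,\lambda_1-\lambda_2,\lambda_2-\lambda_3,\dots)$ lexicographically. This is the same as comparing their sequences of partial sums $(i-\lambda_j)_{j\ge1}$ lexicographically. So that order refines $\preceq$, and the next theorem contains \cite[Theorem 3.2]{J23}.

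\begin{theorem}\label{thm:SOD}
Let $X$ be a prestack over $\QQ$, and let $\sE$ be a perfect complex on $X$ of Tor-amplitude in $[0,1]$ and rank $r\ge0$. Let $d\ge1$ and $\D\in\{\Dqc,\Dpc,\Db,\Dperf\}$. For every $w=(i,\lambda)\in\shP$, the functor
\[
\Phi^w\colon\D(\Grass(\sE^\vee[1];d-i))\to\D(\Grass(\sE;d))
\]
is fully faithful, and $\Map(\im\Phi^w,\im\Phi^{w'})\simeq0$ unless $w\preceq w'$. If $w_1<\dots<w_N$ is any total order on $\shP$ refining $\preceq$, then
\[
\D(\Grass(\sE;d))=\big\langle\im\Phi^{w_1},\dots,\im\Phi^{w_N}\big\rangle.
\]
\end{theorem}

\begin{example}\label{eg:r=3}
For $r=3$ and $d\ge3$, the poset $\shP$ is
\[
(0,(0))\prec(1,(1,1))\prec(1,(1))\prec
\begin{Bmatrix}(1,(0))\\(2,(2))\end{Bmatrix}
\prec(2,(1))\prec(2,(0))\prec(3,(0)),
\]
where the two elements in braces are incomparable.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:SOD}, Part 1]
We follow the reduction in \cite[\S3.1]{J23}. Put $\foR_j=\fib(\id\to\Phi^{w_j}\Phi^{w_j}_L)$ and $\foR=\foR_N\cdots\foR_1$. It is enough to prove the following for the functors on $\Dqc$:
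\begin{enumerate}[label=(\alph*)]
\item the counit $\Phi^w_L\Phi^w\to\id$ is an equivalence for all $w$;
\item $\Phi^{w'}_L\Phi^w\simeq0$ unless $w\preceq w'$;
\item $\foR\simeq0$.
\end{enumerate}
Indeed, (a) and (b) give full faithfulness and semiorthogonality. By (c), every $M\in\D(Y_+)$ has a filtration
\[
0=\foR_N\cdots\foR_1M\to\dots\to\foR_1M\to M
\]
with graded pieces $\Phi^{w_j}(\Phi^{w_j}_L\foR_{j-1}\cdots\foR_1M)$, and all the functors involved preserve $\D$.

Each of (a), (b), (c) says that a functor vanishes; for (a) it is the cofiber of the counit. These functors preserve colimits and commute with base change. Vanishing of a complex can be tested Zariski locally after pullback to affine schemes. So we may assume that $X$ is a derived affine scheme and that $\sE$ is pulled back along a map $X\to\Hom(W,V)$. This map is affine, and so are the induced maps on $Y_\pm$. For an affine map $g$, the functor $g_*$ is conservative, so the image of $g^*$ generates under colimits. It therefore suffices to prove (a), (b), (c) in the situation of Notation \ref{not:local}. This is done in \S\ref{sec:part2}.
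\end{proof}

\subsection{The Universal Local Situation}\label{sec:local}

\subsubsection{Intervals of Young Diagrams}
We work in the situation of Notation \ref{not:local}. To $w=(i,\lambda)\in\shP$ we attach the integers
\[
s=r-i,\qquad e=d-i,\qquad b=m-e,\qquad\text{so that}\quad a=b+s,\quad n-b=s+d.
\]
If $b<0$, then $Y_-$ is empty and $\Phi^w=0$, so we discard $w$. If $a<0$, all the spaces are empty. From now on $a,b\ge0$. We trivialize $\det V$, so that $\det Q\simeq\det R^\vee$. Consider the bundles
\[
A_\alpha=\dS^\alpha R^\vee\ \text{ on }Y_+\quad(\alpha\in B_{a,d}),\qquad
F_\mu=\dS^\mu P^\vee\ \text{ on }Y_-\quad(\mu\in B_{b,e}).
\]
The maps $Y_\pm\to G_\pm$ are affine. By Theorem \ref{thm:Kap}.\eqref{K1}, the two families therefore generate $\Dqc(Y_+)$ and $\Dqc(Y_-)$ under shifts and colimits.

Put $\bar\lambda=(i-\lambda_s,\dots,i-\lambda_1)\in B_{s,i}$, and define elements of $B_{a,d}$ by
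\[
w_{\min}=(i^b,\bar\lambda),\qquad w_{\max}=(d^b,\bar\lambda),\qquad
w[\mu]=(i+\mu_1,\dots,i+\mu_b,\bar\lambda)\quad(\mu\in B_{b,e}).
\]
The $w[\mu]$ are exactly the diagrams $\alpha$ with $w_{\min}\subseteq\alpha\subseteq w_{\max}$.

\begin{lemma}\label{lem:intervals}
\begin{enumerate}
\item\label{I1} Every $\alpha\in B_{a,d}$ equals $w[\mu]$ for a unique pair $(w,\mu)$.
\item\label{I2} If $w_{\min}\subseteq w'_{\max}$, then $w\preceq w'$.
\item\label{I3} For $\kappa\subseteq\lambda$ and $\gamma\in B_{a,e}$, the bundle $\dS^\gamma R^\vee\otimes\dS^\kappa R\otimes(\det Q)^i$ is a direct sum of bundles $A_\alpha$ with $w_{\min}\subseteq\alpha\in B_{a,d}$. If $\kappa=\lambda$ and $\gamma\in B_{b,e}$, then exactly one summand has $\alpha\subseteq w_{\max}$, namely $A_{w[\gamma]}$. Otherwise none has.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{I1} The boundary of $\alpha$ is a lattice path with $n\ge r$ steps from the lower left to the upper right corner of the $a\times d$ box. We have $\alpha=w[\mu]$ exactly when the first $r$ steps trace $\bar\lambda$ in the lower left $s\times i$ box and the other steps trace $\mu$ in the upper right $b\times e$ box.

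\eqref{I2} Comparing the $j$th rows from the bottom gives $i-\lambda_j\le i'-\lambda'_j$ for $1\le j\le s'$. If $i>i'$, then $s'>s$, and the case $j=s'$ gives the contradiction $i\le i'$. So $i\le i'$. For $j>s'$ we then have $i-\lambda_j\le i'=i'-\lambda'_j$.

\eqref{I3} By \eqref{eq:dual}, $\dS^\kappa R\otimes(\det Q)^i\simeq A_\beta$ with $\beta=(i-\kappa_a,\dots,i-\kappa_1)\supseteq w_{\min}$. By \eqref{eq:LR}, every summand $A_\alpha$ has $\alpha\supseteq\beta$ and $\alpha_1\le i+e=d$. Suppose $\alpha\subseteq w_{\max}$. Then $\alpha=w[\mu]$ for some $\mu$. The last $s$ rows of $\beta$ lie between those of $w_{\min}$ and $w_{\max}$, so they equal $\bar\lambda$. Thus $\kappa=\lambda$ and $\beta=w_{\min}$. Now $\alpha/\beta$ is a translate of $\mu$, so $c^\alpha_{\beta\gamma}$ is $1$ if $\gamma=\mu$ and $0$ otherwise.
\end{proof}

\subsubsection{The Functors}

\begin{proposition}\label{prop:A}
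For $\mu\in B_{b,e}$, the complex $\Phi^w(F_\mu)$ has a finite filtration in which one graded piece is $A_{w[\mu]}$ and all the others are shifts of bundles $A_\alpha$ with $\alpha\in B_{a,d}$ and $w_{\min}\subseteq\alpha\not\subseteq w_{\max}$.
\end{proposition}

\begin{proof}
Represent $\dS^\lambda\sU$ by the Schur complex \eqref{eq:Schur} of $P\to R$. Its terms are restrictions of bundles on $Y_+\times G_-$. There $\sO_Z$ is resolved by the Koszul complex with terms $\bigwedge^j(K\otimes R^\vee)$, which we expand by \eqref{eq:sum}. Pushing forward to $Y_+$ gives a finite filtration of $\Phi^w(F_\mu)$ with graded pieces
\[
\RG\big(G_-,\dS^\mu P^\vee\otimes\dS^{\nu^t}P\otimes\dS^{\gamma^t}K\big)\otimes
\dS^\gamma R^\vee\otimes\dS^{\lambda/\nu}R\otimes(\det Q)^i\,[\,|\nu|+|\gamma|\,],
\]
indexed by $\nu\subseteq\lambda$ and $\gamma\in B_{a,e}$. The bundle $\dS^{\lambda/\nu}R$ is a sum of bundles $\dS^\kappa R$ with $\kappa\subseteq\lambda$, and $\kappa=\lambda$ occurs only for $\nu=0$. By Lemma \ref{lem:intervals}.\eqref{I3}, each piece is a sum of shifts of bundles $A_\alpha$ with $w_{\min}\subseteq\alpha\in B_{a,d}$. The summands with $\alpha\subseteq w_{\max}$ add up to
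\[
\bigoplus_{\gamma\in B_{b,e}}\RG\big(G_-,\dS^\mu P^\vee\otimes\dS^{\gamma^t}K\big)[\,|\gamma|\,]\otimes A_{w[\gamma]}.
\]
This is $A_{w[\mu]}$, by Theorem \ref{thm:Kap}.\eqref{K2} for the sequence $0\to P^\vee\to W^\vee\to K^\vee\to0$.
\end{proof}

\subsubsection{The Left Adjoints}
Let $\kk=\overline\QQ$, and let $P$ and $V$ be $\kk$-vector spaces of dimensions $b\le n$. Call a $\GL(P)$-equivariant perfect complex on the affine space $\Hom(P,V)$ \emph{narrow} if it lies in the thick subcategory generated by the bundles $\sO\otimes N$, where $N$ is a finite-dimensional representation with all weights in $[0,n-b]^b$.

\begin{lemma}\label{lem:window}
A narrow complex whose fibers at all injective maps vanish is zero.
\end{lemma}

\begin{proof}
Suppose that such a complex $C$ is nonzero. Choose $x\in\Hom(P,V)$ of maximal rank among the points with $C|_x\ne0$. Then $x$ is not injective. Write $P=\kk p\oplus P'$ with $x(p)=0$, and write $V=x(P)\oplus V'$. Note that $\dim V'>n-b$.

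For $v\in V'$, let $x_v$ be the map that agrees with $x$ on $P'$ and sends $p$ to $v$. If $v\ne0$, then $x_v$ has larger rank than $x$. So the pullback $C'$ of $C$ along $v\mapsto x_v$ is supported exactly at $0\in V'$. It is equivariant for the subgroup $\GG_m\subseteq\GL(P)$ that scales $p$ and fixes $P'$. Since $C$ is narrow, $C'$ lies in the thick subcategory of $\Dperf([V'/\GG_m])$ generated by $n-b+1$ consecutive twists $\sO(j)$.

Restriction to the open substack $\PP^{\dim V'-1}\subseteq[V'/\GG_m]$ is fully faithful on this subcategory. Indeed, for $|j-k|<\dim V'$, on both spaces $\RHom(\sO(j),\sO(k))$ is the space of forms of degree $k-j$, placed in degree zero. The restriction of $C'$ vanishes, so $C'=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:B}
\begin{enumerate}
\item\label{B1} If $\alpha\in B_{a,d}$ and $\alpha\not\subseteq w_{\max}$, then $\Phi^w_L(A_\alpha)\simeq0$.
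\item\label{B2} If $\mu\in B_{b,e}$, then $\Phi^w_L(A_{w[\mu]})\simeq F_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a vector bundle $N$ on $G_+$, put $C(N)=r_{-*}(N\otimes\dS^\lambda\sU)$. By \eqref{eq:adj}, the dual of $\Phi^w_L(A_\alpha)$ is
\[
C_\alpha:=C\big(\dS^\alpha R\otimes(\det Q)^i\big).
\]
A perfect complex on $Y_-$ vanishes if its restrictions to the fibers $\Hom(P,V)$ over the $\kk$-points of $G_-$ all vanish. Over such a point, $r_-$ becomes the map $\Tot_{G_+}\Hom(P,R)\to\Hom(P,V)$. This map is $\GL(P)$-equivariant, with trivial action on $G_+$ and on $N$. So the restriction of $C(N)$ is equivariant.

\smallskip
\emph{Step 1: the restriction of $C(N)$ is narrow.} Use the Schur complex of $P\to R$ and the Koszul resolution of $\sO_Z$ on $G_+\times Y_-$, whose terms are $\bigwedge^j(P\otimes Q^\vee)$. They give the restriction of $C(N)$ a finite equivariant filtration whose graded pieces are shifts of
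\[
\sO\otimes\dS^{\nu^t}P\otimes\dS^\gamma P\otimes\RG\big(G_+,N\otimes\dS^{\lambda/\nu}R\otimes\dS^{\gamma^t}Q^\vee\big),
\qquad\nu\subseteq\lambda,\quad\gamma\in B_{b,d}.
\]
The group $\GL(P)$ acts trivially on the last factor. Since $\nu$ has at most $s$ rows and $\gamma_1\le d$, all weights have their coordinates in $[0,s+d]=[0,n-b]$.

\smallskip
\emph{Step 2: the fiber of $C_\alpha$ at an injective map $x\colon P\to V$.} Write $V=P\oplus\bar V$. The fiber $r_-^{-1}(x)$ is the zero locus of $P\to Q$ on $G_+$, which has the expected codimension $bd$. It is the Grassmannian $\bar G$ of $s$-dimensional subspaces $\bar R$ of the $(s+d)$-dimensional space $\bar V$. On $\bar G$ we have $R=P\oplus\bar R$, $\sU\simeq\bar R$ and $\det Q\simeq\det\bar R^\vee$. By base change, \eqref{eq:sum} and \eqref{eq:dual},
\[
C_\alpha|_x\simeq\bigoplus_{\gamma\subseteq\alpha,\ \gamma\in B_{s,d}}\dS^{\alpha/\gamma}P\otimes\RHom_{\bar G}\big(\dS^{\bar\lambda}\bar R,\dS^\gamma\bar R\big).
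\]
Consider a nonzero summand. The columns of $\alpha/\gamma$ have length at most $b$, and $\gamma\subseteq\bar\lambda$ by Theorem \ref{thm:Kap}.\eqref{K3}. In other words,
\begin{equation}\label{eq:squeeze}
\alpha_{b+j}\le\gamma_j\le\bar\lambda_j\qquad(1\le j\le s).
\end{equation}
Hence $C_\alpha|_x=0$ unless $\alpha\subseteq w_{\max}$. Together with Step 1 and Lemma \ref{lem:window}, this proves \eqref{B1}.

If $\alpha=w[\mu]$, then \eqref{eq:squeeze} forces $\gamma=\bar\lambda$. So $C_\alpha|_x\simeq\dS^{\alpha/\bar\lambda}P$, placed in degree zero. The first $i$ columns of $\alpha/\bar\lambda$ have length $b$, and the remaining columns form $\mu$. A semistandard tableau of this shape with entries at most $b$ is therefore determined by its restriction to $\mu$. Thus
\begin{equation}\label{eq:dim}
\dim C_{w[\mu]}|_x\le\dim\dS^\mu P.
\end{equation}

\smallskip
\emph{Step 3: proof of \eqref{B2}.} Dualize Lemma \ref{lem:intervals}.\eqref{I3} with $\kappa=\lambda$ and $\gamma=\mu$. It shows that $\dS^\mu R\otimes\dS^\lambda R^\vee$ is the sum of $\dS^{w[\mu]}R\otimes(\det Q)^i$ and of bundles $\dS^\alpha R\otimes(\det Q)^i$ with $\alpha\not\subseteq w_{\max}$. By \eqref{B1},
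\[
C_{w[\mu]}\simeq C(\dS^\mu R\otimes\dS^\lambda R^\vee)=r_{-*}\big(\dS^\mu R\otimes\dS^\lambda R^\vee\otimes\dS^\lambda\sU\big).
\]
On $Z$, the map $R\to\sU$ defines a section $\pi$ of $\dS^\lambda R^\vee\otimes\dS^\lambda\sU$. Tensoring $\pi$ with $\dS^\mu P\to\dS^\mu R$ and using adjunction, we obtain a map on $Y_-$,
\[
u\colon\dS^\mu P\to C(\dS^\mu R\otimes\dS^\lambda R^\vee).
\]
Its restriction to each fiber $\Hom(P,V)$ is equivariant. There the cone of $u$ is narrow, by Step 1 and the inequalities $\mu_1\le e\le n-b$.

Let $x$ be injective. On $\bar G$, the map $\dS^\mu P\to\dS^\mu R$ is the inclusion of a direct summand. The section $\pi$ is the projection $\dS^\lambda R\to\dS^\lambda\bar R$, which is nonzero because $\lambda$ has at most $s$ rows. So $u|_x$ is injective, and it is bijective by \eqref{eq:dim}. By Lemma \ref{lem:window}, $u$ is an equivalence. Dualizing gives \eqref{B2}.
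\end{proof}

\subsubsection{Proof of Theorem \ref{thm:SOD}, Part 2}\label{sec:part2}
It is enough to check (a), (b), (c) on the generators $F_\mu$ and $A_\alpha$.

(a) By Propositions \ref{prop:A} and \ref{prop:B},
\[
\Phi^w_L\Phi^w(F_\mu)\simeq\Phi^w_L(A_{w[\mu]})\simeq F_\mu.
\]
The counit at $F_\mu$ is thus a map between vector bundles of the same rank. Since $F_\mu$ lies in the image of $\Phi^w_L$, the triangle identity gives this counit a section. Hence it is an isomorphism.

(b) Suppose $\Phi^{w'}_L\Phi^w(F_\mu)\ne0$. By Proposition \ref{prop:A}, $\Phi^{w'}_L(A_\alpha)\ne0$ for some $\alpha\supseteq w_{\min}$. By Proposition \ref{prop:B}.\eqref{B1}, $\alpha\subseteq w'_{\max}$. So $w\preceq w'$ by Lemma \ref{lem:intervals}.\eqref{I2}.

(c) By (b), $\foR_j\Phi^{w_k}\simeq\Phi^{w_k}$ for $j<k$. By (a), $\foR_k\Phi^{w_k}\simeq0$. So $\foR\Phi^w\simeq0$ for all $w$. Suppose that $\foR(A_\alpha)\ne0$ for some $\alpha$. By Lemma \ref{lem:intervals}.\eqref{I1}, we may choose such an $\alpha=w[\mu]$ with $w$ maximal for $\preceq$. Every other graded piece in Proposition \ref{prop:A} is a shift of some $A_{w'[\mu']}$ with $w'\ne w$ and $w_{\min}\subseteq w'[\mu']\subseteq w'_{\max}$. Then $w\prec w'$, so $\foR$ kills this piece. Hence $\foR(A_{w[\mu]})\simeq\foR\Phi^w(F_\mu)\simeq0$, a contradiction.

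This proves Theorem \ref{thm:SOD}.\hfill$\square$

\section{Applications}

The total order of \cite{J23} can interleave components with different values of $i$. In Example \ref{eg:r=3}, it places $(2,(2))$ between $(1,(1))$ and $(1,(0))$. The partial order shows that the components can be regrouped without mutations.

\begin{corollary}\label{cor:blocks}
In the situation of Theorem \ref{thm:SOD}:
\begin{enumerate}
\item If $w$ and $w'$ are incomparable, there are no nonzero maps in either direction between $\im\Phi^w$ and $\im\Phi^{w'}$.
\item We have $\D(\Grass(\sE;d))=\langle\shC_0,\shC_1,\dots,\shC_{\min\{r,d\}}\rangle$, where
\[
\shC_i=\big\langle\im\Phi^{(i,\lambda)}\mid\lambda\in B_{r-i,i}\big\rangle
\]
consists of $\binom ri$ copies of $\D(\Grass(\sE^\vee[1];d-i))$, listed in any order in which $|\lambda|$ is non-increasing.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is part of the theorem. If $(i,\lambda)\preceq(i',\lambda')$, then taking $j$ large in Notation \ref{not:order} gives $i\le i'$. If moreover $i=i'$, then $\lambda\supseteq\lambda'$. So the order in the second assertion refines $\preceq$.
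\end{proof}

The same regrouping applies to the decompositions for blowups of determinantal ideals and for varieties of linear series that are deduced from the theorem in \cite[\S4]{J23}.

\end{document}
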